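\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Generic homeomorphisms of the universal Wa\.zewski dendrite]{Generic homeomorphisms of the universal Wa\.zewski dendrite: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchesne proved that the homeomorphism group of the universal Wa\.zewski dendrite has a comeager conjugacy class. We give a short proof of this theorem that needs no classification of orbits and no description of the dynamics of a homeomorphism. It consists of a minimal choice among the extensions of a finite partial automorphism and of one amalgamation of rooted trees. The same proof applies to pointwise stabilizers of finitely many branch points.
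\end{abstract}
\maketitle

\section{Introduction}

A \emph{dendrite} is a locally connected metrizable continuum that contains no simple closed curve. The \emph{order} of a point is the number of components of its complement, and points of order at least three are called \emph{branch points}. Up to homeomorphism, there is exactly one non-degenerate dendrite in which every arc contains a branch point and every branch point has infinite order. This is the \emph{universal Wa\.zewski dendrite} $D_\infty$.

The group $G_\infty=\Homeo(D_\infty)$ is Polish for uniform convergence, and this topology is also that of pointwise convergence on the countable discrete set $\Br(D_\infty)$ of branch points \cite[Proposition~2.4]{DM}. Thus the pointwise stabilizers $V_F$ of the finite sets $F\se\Br(D_\infty)$ form a basis of open neighborhoods of the identity.

\subsection{Generic elements}
Our purpose is to give a simple proof of the following theorem of Duchesne \cite{Duchesne}.

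\begin{thm}\label{main}
There is a comeager conjugacy class in $G_\infty$.
\end{thm}

The companion statement for stabilizers, also from \cite{Duchesne}, comes with no additional work.

\begin{thm}\label{stab}
For every finite set $F\se\Br(D_\infty)$, there is a comeager conjugacy class in the group $V_F$.
\end{thm}

\subsection{Earlier proofs}
By work of Truss \cite{Truss}, Ivanov \cite{Ivanov} and Kechris--Rosendal \cite{KR}, such statements reduce to amalgamation problems for finite partial automorphisms. In \cite{Duchesne}, the dynamics of dendrite homeomorphisms is used to define a class of partial automorphisms by six conditions. Two long case analyses then show that this class is cofinal and has the amalgamation property.

Independently, Kaplan, Rzepecki and Siniora \cite{KRS} obtained a generic automorphism of the universal meet-tree, and they report that each of the two results can be derived from the other. Following Kuske and Truss \cite{KT}, they look for \emph{determined} partial automorphisms, whose orbits can be completed in only one way. They find these through a study of the possible orbits in a meet-tree and a notion of pseudo existential closedness.

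Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki \cite{BKKM} recently formulated this as a general strategy: amalgamate total automorphisms, and obtain determined partial automorphisms from uniqueness of one-point extensions. For linear orders and for two-sorted ultrametric spaces, they show that the amalgamation bases are the partial automorphisms in which no orbit can be closed and no two orbits can be merged. Related conditions appear in \cite{KM}.

\subsection{The present proof}
We follow the same strategy, and our \emph{tight} systems are the version for trees of the condition in \cite{BKKM}. What we contribute is a short argument for each of its two halves.

First, extend a finite partial automorphism so that its number of non-closed orbits is as small as possible. If the domain is enlarged one vertex at a time, the possible images of the new vertex form a set that we call a \emph{slot}. By minimality this slot contains no vertex of the finite tree built so far, and it follows that all choices of the image are equivalent. This is Lemma~\ref{step}, which replaces the analysis of orbits.

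Second, we amalgamate two rooted trees with automorphisms by writing down a nested family of subsets of their union (Lemma~\ref{nested}). The rule is the one familiar for linear orders: in each gap of the common part, the first structure goes below the second.

We use no result from the papers on generic automorphisms of trees mentioned above. The external ingredients are the homogeneity and the fixed point property of $D_\infty$, and a general Baire category criterion (Proposition~\ref{criterion}).

\setcounter{tocdepth}{1}
\tableofcontents

\section{Finite trees in the Wa\.zewski dendrite}

From now on we write $D=D_\infty$, $G=G_\infty$ and $T=\Br(D_\infty)$.

\subsection{Subtrees}
For $x,y\in D$, let $[x,y]$ be the arc from $x$ to $y$. The \emph{center} $c(x,y,z)$ is the unique common point of $[x,y]$, $[y,z]$ and $[z,x]$. It is one of $x,y,z$ or a branch point. A non-empty subset of $D$ is \emph{$c$-closed} if it is stable under $c$, and an \emph{isomorphism} between two such sets is a bijection that preserves $c$. A \emph{subtree} is a $c$-closed subset of $T$, possibly infinite. Every non-empty finite subset of $D$ becomes $c$-closed after adding finitely many points of $T$.

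A finite $c$-closed set $B$ is the vertex set of a simplicial tree, in which distinct points $b,b'$ are adjacent when $\left]b,b'\right[$ misses $B$. The isomorphisms between finite $c$-closed sets are exactly the isomorphisms of these simplicial trees. We need three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{hom} Every isomorphism between finite subtrees extends to an element of $G$ \cite[Proposition~6.1]{DM}. In particular, $G$ is transitive on $T$.
\item\label{univ} Every finite simplicial tree is isomorphic to a subtree. Indeed, one can add leaves one at a time, because all points of $T$ have infinite order.
\item\label{fpp} Every element of $G$ fixes a point of $D$ \cite[Theorem~10.31]{Nadler}.
\end{enumerate}

\begin{defn}
A \emph{slot} of a finite subtree $B$ is a set of one of the following forms:
\begin{itemize}
\item the set of branch points in $\left]b,b'\right[$, where $b,b'$ are adjacent in $B$;
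\item the set of branch points in the union of all components of $D\setminus\{b\}$ that miss $B$, where $b\in B$.
\end{itemize}
\end{defn}

If $g\in G$ and $\Sigma$ is a slot of $B$, then $g\Sigma$ is a slot of $gB$ which depends only on $\Sigma$ and $g|_B$.

\begin{lem}\label{slot}
Let $B$ be a finite subtree.
\begin{enumerate}[label=(\roman*)]
\item For $x\in T\setminus B$, the set $B\cup\{x\}$ is a subtree if and only if $x$ lies in a slot of $B$.
\item The group $V_B$ is transitive on each slot of $B$.
\item If $A\supseteq B$ is a finite subtree, then every slot of $B$ that misses $A$ is a slot of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding to $B$ a point of a given slot subdivides a given edge or attaches a leaf at a given vertex. The result is a subtree whose isomorphism type over $B$ depends only on the slot. This gives one direction of (i) and, by \ref{hom}, it gives (ii).

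Conversely, suppose that $B\cup\{x\}$ is a subtree. Let $y$ be the first point of the subdendrite $\bigcup_{b,b'\in B}[b,b']$ that one reaches from $x$. If $y=x$, then $x$ lies in a slot of the first form. Otherwise $y=c(x,b,b')$ for some $b,b'\in B$, so $y\in B$, and the component of $D\setminus\{y\}$ containing $x$ misses $B$.

For (iii), if $\left]b,b'\right[$ misses $A$, then $b$ and $b'$ are adjacent in $A$. If all components of $D\setminus\{b\}$ that miss $B$ also miss $A$, then they are exactly the components that miss $A$.
\end{proof}

\subsection{Choosing a root}
The next lemma, a version of which is in \cite{Duchesne}, lets us work with rooted trees.

\begin{lem}\label{root}
The elements that fix a branch point are dense in $G$.
\end{lem}

\begin{proof}
Let $g\in G$, let $F\se T$ be finite and non-empty, and let $z\in D$ be fixed by $g$. Choose finite $c$-closed sets $P\supseteq F\cup\{z\}$ and $Q\supseteq P\cup gP$. By \ref{univ} there is an isomorphism $j$ from $Q$ onto a subtree. By \ref{hom} we may assume that $j$ is the identity on the subtree $Q\cap T$. The isomorphism $jgj^{-1}\colon j(P)\to j(gP)$ extends to an element of $G$, which agrees with $g$ on $F$ and fixes $j(z)\in T$.
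\end{proof}

Given a \emph{root} $r\in T$, we order $T$ by $x\leq y\iff x\in[r,y]$. The points below a given point form a chain, and $x\wedge y=c(r,x,y)$ is the infimum of $x$ and $y$. Since $c(x,y,z)$ is the largest of $x\wedge y$, $y\wedge z$ and $z\wedge x$, a subset of $T$ containing $r$ is a subtree if and only if it is stable under $\wedge$. We write $V_r$ for the stabilizer of $r$.

\begin{lem}\label{tuples}
Let $I$ be a finite set and let $u,v\colon I\to T$ be maps that send some common element of $I$ to $r$. Suppose that for all $x,y,z\in I$,
\[
u(x)\wedge u(y)\leq u(z)\iff v(x)\wedge v(y)\leq v(z).
\]
Then $v=k\circ u$ for some $k\in V_r$.
\end{lem}

\begin{proof}
The points $u(x)\wedge u(y)$ form a finite subtree containing $r$, and likewise for $v$. A point is below an infimum exactly when it is below both terms. So $u(x)\wedge u(y)\mapsto v(x)\wedge v(y)$ is a well-defined order isomorphism between these subtrees, hence an isomorphism. Apply \ref{hom}.
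\end{proof}

\section{Tight systems}

Fix a root $r\in T$. A \emph{system} is a pair $(A,p)$, where $A$ is a finite subtree and $p\colon B\to C$ is an isomorphism between subtrees of $A$ with $r\in B$ and $p(r)=r$. A system $(A',p')$ \emph{extends} $(A,p)$ if $A\se A'$ and $p'$ extends $p$.

\begin{defn}
The \emph{defect} of a system $(A,p\colon B\to C)$ is $|A|-|B|$. The system is \emph{tight} if none of its extensions has smaller defect.
\end{defn}

The defect counts the non-closed orbits of $p$ in $A$. Every system has a tight extension, namely any extension of least defect. Moreover, an extension of a tight system with the same defect is tight.

\begin{prop}\label{determined}
Let $(A,p)$ be a tight system and let $g_1,g_2\in G$ extend $p$. Then the sets $S_i=\bigcup_{n\in\ZZ}g_i^nA$ are subtrees, and there is an isomorphism $\theta\colon S_1\to S_2$ that fixes $A$ pointwise and satisfies $\theta g_1=g_2\theta$.
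\end{prop}

The proposition is obtained by iterating the following lemma.

\begin{lem}\label{step}
Let $(A,p\colon B\to C)$ be tight and let $g,h\in G$ extend $p$. Let $a\in A\setminus B$ be such that $B'=B\cup\{a\}$ is a subtree. Then $(A\cup\{ga\},g|_{B'})$ is a tight system, and there is $k\in V_A$ such that $khk^{-1}$ agrees with $g$ on $B'$.
\end{lem}

\begin{proof}
The point $a$ lies in a slot of $B$, so $ga$ and $ha$ lie in one and the same slot $\Sigma$ of $C$. Suppose that $\Sigma$ contains a point $x\in A$. Some $l\in V_C$ sends $ga$ to $x$, and then $(A,(lg)|_{B'})$ is an extension of $(A,p)$ with smaller defect. This contradicts tightness.

Hence $\Sigma$ misses $A$, and so it is a slot of $A$ by Lemma~\ref{slot}(iii). Therefore $A\cup\{ga\}$ is a subtree, and $(A\cup\{ga\},g|_{B'})$ is an extension of $(A,p)$ with the same defect. Thus it is tight. Finally, some $k\in V_A$ sends $ha$ to $ga$. As $k$ fixes $B'\cup C$ pointwise, $khk^{-1}$ agrees with $g$ on $B'$.
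\end{proof}

\begin{proof}[Proof of Proposition~\ref{determined}]
Let $B$ be the domain of $p$ and put $A_n=\bigcup_{0\leq j\leq n}g_2^jA$. List $A\setminus B$ as $a_1,\dots,a_d$ in such a way that $a_i<a_j$ implies $i<j$. Each set $B\cup\{a_1,\dots,a_j\}$ is then stable under $\wedge$. Apply Lemma~\ref{step} successively to $a_1,\dots,a_d$, with $g=g_2$ and with $h$ equal to $g_1$ at first and then to the conjugate given by the previous step. We find that $(A_1,g_2|_{A_0})$ is a tight system, and that a conjugate of $g_1$ by an element of $V_A$ agrees with $g_2$ on $A_0$.

Now repeat the whole procedure, starting from this new system. By induction, for every $n$ the system $(A_{n+1},g_2|_{A_n})$ is tight, and there is $k_n\in V_A$ such that $k_ng_1k_n^{-1}$ agrees with $g_2$ on $A_n$. In particular $k_ng_1^ja=g_2^ja$ for $a\in A$ and $0\leq j\leq n$. So the homeomorphism $g_2^{-n}k_{2n}g_1^n$ sends
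\[
g_1^ja\longmapsto g_2^ja\qquad(a\in A,\ |j|\leq n).
\]
The points on the right form the subtree $g_2^{-n}A_{2n}$. Letting $n$ grow, we see that $S_1$ and $S_2$ are subtrees and that $\theta(g_1^ja)=g_2^ja$ defines the required isomorphism.
\end{proof}

\section{Amalgamation}

We keep the root $r$. The next proposition is a form of amalgamation for meet-trees with an automorphism; compare \cite{KRS}.

\begin{prop}\label{amalgam}
For $i=1,2$, let $g_i\in V_r$ and let $S_i$ be a subtree with $r\in S_i=g_iS_i$. Let $\theta\colon S_1\to S_2$ be an isomorphism with $\theta g_1=g_2\theta$, and suppose that $\theta$ fixes pointwise a finite set $A\se S_1$ containing $r$. Then for all neighborhoods $W_i$ of $g_i$, there is $k\in V_A$ such that $kW_1k^{-1}\cap W_2\neq\emptyset$.
\end{prop}

Take two copies $T_1,T_2$ of $T$ and glue $S_1\se T_1$ to $S_2\se T_2$ along $\theta$. We get a set $X=T_1\cup T_2$ with $T_1\cap T_2=S$, and the two operations $\wedge$ agree on $S$. The maps $g_1$ on $T_1$ and $g_2$ on $T_2$ combine into a permutation $f$ of $X$. We shall describe an $f$-invariant tree structure on $X$ by a nested family of subsets.

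A \emph{filter} of $T_1$, $T_2$ or $S$ is a subset $E$, possibly empty, such that $x,y\in E$ and $x\wedge y\leq z$ imply $z\in E$. \emph{Two filters of $T_i$ that meet are nested.} Otherwise, take $x\in E\cap E'$, $y\in E\setminus E'$ and $y'\in E'\setminus E$. The points $x\wedge y$ and $x\wedge y'$ are comparable, say $x\wedge y'\leq x\wedge y\leq y$, and this gives the contradiction $y\in E'$.

Let $K$ be a non-empty filter of $S$. The filters of $T_i$ whose intersection with $S$ is $K$ therefore form a chain. This chain has a smallest member $K_i^-$, the upward closure of $K$ in $T_i$, and a largest member $K_i^+$, its union.

For $E\se X$, write $E_i=E\cap T_i$. Let $\cL$ be the family of all $E\se X$ such that $E_1$ and $E_2$ are filters and such that $K=E\cap S$ satisfies the following:
\begin{itemize}
\item if $K=\emptyset$, then $E_1=\emptyset$ or $E_2=\emptyset$;
\item if $K\neq\emptyset$, then $E_1=K_1^+$ or $E_2=K_2^-$.
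\end{itemize}
The definition involves no choice, so $f$ permutes $\cL$. Note also that $X\in\cL$, and that no other member of $\cL$ contains $r$.

\begin{lem}\label{nested}
Every filter of $T_i$ is the intersection of $T_i$ with a member of $\cL$. Two members of $\cL$ that meet are nested.
\end{lem}

\begin{proof}
A filter of $T_i$ that misses $S$ belongs to $\cL$. If a filter meets $S$ in $K\neq\emptyset$, we get a suitable member of $\cL$ by adding $K_2^-$ to it when $i=1$, and $K_1^+$ when $i=2$.

Let $E,E'\in\cL$ meet, and put $K=E\cap S$ and $K'=E'\cap S$. For some $j$ the filters $E_j$ and $E'_j$ meet, so we may assume that $E_j\se E'_j$. Then $K\se K'$. If $K=\emptyset$, then $E=E_j\se E'$. If $K\neq\emptyset$, then $E_i$ and $E_i'$ are nested for both $i$, and when $K\neq K'$ both inclusions must be $E_i\se E_i'$. Suppose finally that $K=K'\neq\emptyset$ and that $E,E'$ are not nested. After exchanging them if necessary, $E_1\subsetneq E_1'$ and $E_2\supsetneq E_2'$. Then $E_1\neq K_1^+$ and $E_2\neq K_2^-$, contrary to $E\in\cL$.
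\end{proof}

\begin{proof}[Proof of Proposition~\ref{amalgam}]
For $x,y,z\in X$, let $R(x,y,z)$ mean that every member of $\cL$ containing $x$ and $y$ contains $z$. The relation $R$ is $f$-invariant. By the first part of Lemma~\ref{nested}, its restriction to $T_i$ is the relation $x\wedge y\leq z$.

Choose finite sets $F_i\se T_i$ containing $A$ such that every element of $G$ that agrees with $g_i$ on $F_i$ lies in $W_i$. Put $F=F_1\cup F_2$ and $Y=F\cup fF$. By the second part of Lemma~\ref{nested}, the non-empty sets $E\cap Y$ with $E\in\cL$, ordered by reverse inclusion, form a finite rooted tree with root $Y$. Using \ref{univ} and \ref{hom}, identify it with a subtree of $T$ so that its root is $r$. For $x\in Y$, let $\iota(x)\in T$ be the smallest of these sets that contains $x$. Then $\iota(r)=r$, and $\iota(x)\wedge\iota(y)$ is the smallest of these sets that contains both $x$ and $y$. Hence
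\[
\iota(x)\wedge\iota(y)\leq\iota(z)\iff R(x,y,z)\qquad(x,y,z\in Y).
\]

Three applications of Lemma~\ref{tuples} now give $k_1,k_2,h\in V_r$ such that
\[
k_i=\iota\ \text{ on } Y\cap T_i,\qquad h\iota=\iota f\ \text{ on } F.
\]
For $x\in F_i$ we have $hk_ix=\iota(fx)=k_ig_ix$, so $k_i^{-1}hk_i\in W_i$. Moreover, $k_1$ and $k_2$ both agree with $\iota$ on $A$. Thus $k=k_2^{-1}k_1$ lies in $V_A$, and it conjugates $k_1^{-1}hk_1\in W_1$ to $k_2^{-1}hk_2\in W_2$.
\end{proof}

\section{Generic elements}

We use the topological form of the criterion of \cite{Ivanov,KR}. It is the case of the conjugation action in a result of Rosendal; see \cite[Proposition~3.2]{BMT}.

\begin{prop}\label{criterion}
A Polish group $H$ has a comeager conjugacy class if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For all non-empty open sets $W_1,W_2\se H$, there is $k\in H$ with $kW_1k^{-1}\cap W_2\neq\emptyset$.
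\item For every neighborhood $V$ of the identity and every non-empty open set $U\se H$, there is a non-empty open set $U'\se U$ such that, for all non-empty open sets $W_1,W_2\se U'$, there is $k\in V$ with $kW_1k^{-1}\cap W_2\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check (a). Fix $r\in T$. By Lemma~\ref{root} and the transitivity of $G$ on $T$, we may replace each $W_i$ by a conjugate so that it contains some $g_i\in V_r$. Then Proposition~\ref{amalgam} applies with $S_1=S_2=A=\{r\}$.

We now check (b). By Lemma~\ref{root}, some $g\in U$ fixes a branch point $r$, which we take as the root. Choose a finite subtree $B\ni r$ so large that $V_B\se V$ and that every element agreeing with $g$ on $B$ lies in $U$. Together with a finite subtree containing $B\cup gB$, the map $g|_B$ is a system. Let $(A,p)$ be a tight extension of it, and let $U'\se U$ be the set of elements of $G$ that extend $p$. This set is open, and it is non-empty by \ref{hom}.

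Let $W_1,W_2\se U'$ be non-empty open sets and pick $g_i\in W_i$. Proposition~\ref{determined} provides the data $S_1,S_2,\theta$ needed in Proposition~\ref{amalgam}. The latter gives $k\in V_A\se V$ with $kW_1k^{-1}\cap W_2\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
We may assume that $F$ is non-empty. Since $V_F$ fixes the subtree generated by $F$ pointwise, we may also assume that $F$ is a subtree. Condition (b) passes from $G$ to its open subgroup $V_F$. Condition (a) is Proposition~\ref{amalgam} with a root in $F$, with $S_1=S_2=A=F$ and with $\theta$ the identity.
\end{proof}

\begin{rem}
The infinite order of branch points is needed in \ref{univ}. In the amalgam, a point of $S$ can receive new branches from both $T_1$ and $T_2$, and there must be room for all of them. Accordingly, the homeomorphism groups of the other generalized Wa\.zewski dendrites do not even have a dense conjugacy class \cite{Duchesne}.
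\end{rem}

\end{document}
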